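# Hosono's conjecture on speed selection in the Lotka–Volterra competition system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosono conjectured that the invasion speed in the monostable Lotka–Volterra competition–diffusion system passes from linear to nonlinear selection at a single critical value of the resident's growth rate $r$. We prove that there is at most one such switch for every diffusion ratio $0<d\le2$, and we determine exactly when it occurs. We show that the single-switch property fails for every $d>2+2\sqrt2$. We also prove a corrected form that covers all $d>2$, in which $(d-2)/r$ is held fixed instead of $d$. The main tool is a version, for moving fronts, of the lens argument that Ma, Xiao and Zhou introduced for standing bistable fronts.

## 1. Introduction

Consider
$$
u_t=u_{xx}+u(1-u-av),\qquad v_t=dv_{xx}+rv(1-v-bu),\tag{1.1}
$$
with $0<a<1<b$ and $d,r>0$, so that $u$ invades the resident $v$. Put
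$$
N_1=U''+cU'+U(1-U-aV),\qquad N_2=dV''+cV'+rV(1-V-bU).
$$
A *front* of speed $c$ is a solution $(U,V)(z)$, $z=x-ct$, of $N_1=N_2=0$ with
$$
(U,V)(-\infty)=(1,0),\qquad (U,V)(+\infty)=(0,1),\qquad U'<0<V'.\tag{1.2}
$$
Fronts exist exactly for $c\ge c^*=c^*(a,b,d,r)$, and
$$
c^*\ge c_0:=2\lambda,\qquad \lambda:=\sqrt{1-a}.
$$
Selection is called *linear* if $c^*=c_0$ and *nonlinear* if $c^*>c_0$. The following conjecture comes from Hosono's numerical work [8]; see [1, 2, 3].

> **Hosono's conjecture.** If $ab\le1$, then $c^*=c_0$ for all $r>0$. If $ab>1$, there is $r_c>0$ such that $c^*=c_0$ for $r\le r_c$ and $c^*>c_0$ for $r>r_c$.

The difficulty is that the term $v(1-v-bu)$ multiplying $r$ has no fixed sign. The comparison principle therefore does not directly order the speeds.

### Previous results

- Lewis, Li and Weinberger [14] proved linear selection when $d\le2$ and $r(ab-1)\le(2-d)(1-a)$. This gives the first sentence of the conjecture for $d\le2$. Further sufficient conditions for either type of selection are due to Huang [9], Huang and Han [10], and Alhasanat and Ou [2].
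- Holzer and Scheel [7] proved nonlinear selection as $d\to\infty$. Thus the first sentence fails for large $d$.
- Alhasanat and Ou [1] proved a modified form of the conjecture, allowing $r_c=\infty$, in the degenerate case $d=0$.
- Wu, Xiao and Zhou [18] proved that there is a single threshold $b_0(a,d,r)$ in the parameter $b$, in which the system is monotone. Ma, Xiao and Zhou [17] represented $b_0$ as a limit of integrals.
- A related conjecture, recorded in [4], is that $b_0\to1/a$ as $r\to\infty$ (there $a=\frac12$). The computations of Avery, Holzer and Scheel [4] suggest a larger limit.

To my knowledge, the single-switch statement in $r$ had not been proved for any $d>0$.

### New results

Let $c_\infty(b)$ be the minimal front speed of the scalar equation
$$
u_t=u_{xx}+F_b(u),\qquad F_b(u)=u\bigl(1-u-a(1-bu)_+\bigr),
$$
and define $b_\infty(a)=\sup\{b>1:\ c_\infty(b)=c_0\}$. We will show that
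$$
\frac1a<\frac{9-a}{8a}\le b_\infty(a)\le\frac2a\exp\Bigl(2\pi\sqrt{2(1-a)/a}\Bigr).\tag{1.3}
$$

**Theorem A (the conjecture for $d\le2$).** *Let $0<d\le2$.*

1. *If $b\le b_\infty(a)$, then $c^*=c_0$ for all $r>0$.*
2. *If $b>b_\infty(a)$, there is $r_c\in(0,\infty)$ such that $c^*=c_0$ for $r\le r_c$. On $[r_c,\infty)$, the speed $c^*$ increases strictly from $c_0$ to the limit $c_\infty(b)$.*

So for $d\le2$ the conjectured picture is correct once $1/a$ is replaced by the larger number $b_\infty(a)$. Theorem A follows from the next two results.

**Theorem B (a form valid for all $d$).** *Fix $0\le d_0\le2$ and $k\ge0$, not both zero. Then*
$$
\Gamma(r)=c^*(a,b,d_0+kr,r)
$$
*is continuous on $(0,\infty)$. There is $r_c\in(0,\infty]$ such that $\Gamma=c_0$ for $r\le r_c$ and $\Gamma$ is strictly increasing for $r\ge r_c$.*

The vertical half-lines with $d\le2$ and the half-lines $d=2+kr$ with $k>0$ partition the $(d,r)$ quadrant. Along each of them, selection switches at most once.

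**Theorem C (large $r$).** *For every $d>0$, $c^*\to c_\infty(b)$ as $r\to\infty$. For all large $r$, selection is linear if $b<b_\infty(a)$ and nonlinear if $b>b_\infty(a)$.*

In particular $b_0(a,d,r)\to b_\infty(a)>1/a$, which confirms the numerical observation in [4].

**Theorem D (failure for larger $d$).** *Let $d>2+2\sqrt2$. There are $0<r_1<d<r_2$ such that, for all small $\varepsilon>0$, the coefficients*
$$
a=1-\varepsilon,\qquad b=1+(1+2/d)\varepsilon
$$
*satisfy $ab>1$, and selection is linear for small $r$, nonlinear at $r_1$, and linear again at $r_2$.*

Hence the conjecture is false in general, even if $r_c=\infty$ is allowed. We do not decide whether the single-switch property holds at fixed $d\in(2,2+2\sqrt2]$.

### Method

Ma, Xiao and Zhou [16] compare two standing bistable fronts. They cut the region between the two phase curves into lenses, and obtain a sign on each lens from the monotonicity of $V/U$. Their moment identities require $c=0$.

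We apply this idea to the flux $J$ of the adjoint linearized problem. The lenses are the components of $\{J<0\}$. Adjoint formulas for the speed go back to Kan-on [11]. For bistable fronts, Kenne [13] combined them with a maximum principle to prove monotonicity in $d$ when $c\le0$ and $c(1-1/d)\le0$.

In our setting $c>0$, and for $d>1$ the term $c(1-1/d)$ has the unfavourable sign. We therefore do not exclude lenses. Instead we bound their total area, and this bound produces the constant $2$.

## 2. Preliminaries

We use the comparison principle for (1.1), which is cooperative in $(u,1-v)\in[0,1]^2$, and three known facts.

**(F1)** [12, 14, 15] We have $c_0\le c^*\le2$, and fronts exist exactly for $c\ge c^*$. If $v(0,\cdot)\equiv1$ and $0\le u(0,\cdot)<1$ is continuous, compactly supported and nonzero, then $u(t,ct)\to1$ for every $0\le c<c^*$.

**(F2)** [3]; see also [18]. If $c=c^*>c_0$, the front of speed $c$ satisfies $U\sim Ae^{-\lambda_+z}$ as $z\to+\infty$, where $A>0$ and $\lambda_+=\frac12\bigl(c+\sqrt{c^2-c_0^2}\bigr)$.

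**(F3)** [5, 6] Let $F$ be Lipschitz on $[0,1]$, positive on $(0,1)$, with $F(0)=F(1)=0<F'(0)$. Monotone fronts of $u_t=u_{xx}+F(u)$ from $1$ to $0$ exist exactly for $c\ge c(F)$, where $c(F)\ge2\sqrt{F'(0)}$, and they satisfy $U'<0$. A travelling supersolution of speed $c$ decreasing from $1$ to $0$ implies $c(F)\le c$. In particular, $F\le\kappa G$ implies $c(F)\le\sqrt\kappa\,c(G)$.

**Lemma 2.1.** *Let $c>0$, and let $U,V:\mathbb R\to[0,1]$ be Lipschitz with $U\not\equiv0$ and $U(+\infty)=0$. If $N_1\le0\le N_2$ in distributions, then $c^*\le c$.*

*Proof.* Take initial data as in (F1) with $u(0,\cdot)\le U$. Comparison gives $u(t,x)\le U(x-ct)$. Hence $u(t,c't)\to0$ for every $c'>c$. ∎

For a front, set
$$
p=-U',\qquad q=V',\qquad \sigma=p/U,\qquad \tau=q/V,
$$
$$
B_1=c+2\frac{p'}p,\qquad B_2=c+2d\frac{q'}q,\qquad K_1=\frac{aUq}{p},\qquad K_2=\frac{rbVp}{q}.
$$
The front equations and their derivatives are
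$$
p'+cp=U(1-U-aV),\qquad dq'+cq=rV(bU+V-1),\tag{2.1}
$$
$$
\begin{aligned}
p''+cp'+(1-2U-aV+K_1)p&=0,\\
dq''+cq'+\bigl(r(1-2V-bU)+K_2\bigr)q&=0.
\end{aligned}\tag{2.2}
$$

**Lemma 2.2.** *For every front, $\sigma,\tau,B_1,B_2,K_1,K_2$ are bounded, and $p,q\to0$ at $\pm\infty$. The bound on $q'/q$ is locally uniform in $(b,c,d,r)$.*

*Proof.* Suppose $w\in C^1(\mathbb R)$ satisfies $Dw'\le-(Dw^2+cw-A)$ with $D,A>0$. Then $w$ lies between the two roots of $Dw^2+cw-A$. Otherwise it would blow up in finite forward or backward time.

Apply this to $w=U'/U,\ V'/V,\ p'/p,\ q'/q$, with $(D,A)=(1,1),\ (d,rb),\ (1,2),\ (d,r+rb)$ respectively. This bounds $\sigma,\tau,B_1,B_2$.

Divide the equations (2.2) by $p$ and $q$ and integrate. This shows that $\int_z^{z+1}K_i$ is bounded in $z$. Since $(\log K_i)'$ is bounded, so is $K_i$. Finally, $p$ and $q$ are integrable with bounded logarithmic derivatives, so they tend to $0$. ∎

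## 3. The lens inequality

Fix a front. Displacing its two components by $\chi_1(z)$ and $\chi_2(z)$ leads to the linearized operator $L=(L_1,L_2)$:
$$
L_1\chi=\chi_1''+B_1\chi_1'+K_1(\chi_2-\chi_1),\qquad
L_2\chi=d\chi_2''+B_2\chi_2'+K_2(\chi_1-\chi_2).
$$
The adjoint equations are
$$
(\rho_1'-B_1\rho_1)'=K_1\rho_1-K_2\rho_2=(B_2\rho_2-d\rho_2')'.\tag{3.1}
$$

**Proposition 3.1.** *Let $\rho_1,\rho_2$ be positive, smooth, integrable functions satisfying (3.1). If $0\le d_0\le\min\{d,2\}$, then*
$$
\int_{\mathbb R}h\rho_2\,dz>0,\qquad\text{where } h:=c+d_0\frac{q'}q.
$$

*Proof.* **Step 1: the flux.** Put $J=B_2\rho_2-d\rho_2'$. Take $\vartheta\in C_c^\infty(-1,1)$ with $\vartheta\ge0$ and $\int\vartheta=1$. Then $J(z)$ differs from $\int J(s)\vartheta(s-z)\,ds$ by at most $\int_{z-1}^{z+1}|J'|$. Integrating the term $\rho_2'$ by parts and using (3.1), we obtain
$$
|J(z)|\le C\int_{z-1}^{z+1}(\rho_1+\rho_2).
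$$
So $J\in L^1$ and $J(\pm\infty)=0$. The same argument applies to $\rho_1'-B_1\rho_1$, which therefore equals $J$ by (3.1).

It also follows that $\rho_2'\in L^1$, so $\int\rho_2'=0$. With $m=\int\rho_2$, this gives
$$
\int J=cm+2d\int\rho_2\frac{q'}q.\tag{3.2}
$$

**Step 2: the lenses.** Let
$$
R=\frac{K_1\rho_1}{K_2\rho_2}=\frac a{rb}\cdot\frac UV\cdot\frac{\rho_1/p^2}{\rho_2/q^2}.
$$
Since $J'=K_2\rho_2(R-1)$, we have $J'\log R\ge0$. Also $\rho_1'=B_1\rho_1+J$ and $d\rho_2'=B_2\rho_2-J$, so
$$
(\log R)'=-(\sigma+\tau)+c\Bigl(1-\frac1d\Bigr)+\frac J{\rho_1}+\frac J{d\rho_2}.\tag{3.3}
$$
Here $\sigma+\tau=(\log(V/U))'>0$. This is the monotonicity used in [16].

For $\delta>0$, the function $g_\delta=(-J-\delta)_+$ is Lipschitz with compact support. Hence
$$
\int g_\delta(\log R)'=\int_{\{J<-\delta\}}J'\log R\ge0.
$$
Insert (3.3) and let $\delta\downarrow0$. With $J_-=\max\{-J,0\}$, monotone convergence gives
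$$
\int(\sigma+\tau)J_-+\int\frac{J_-^2}{\rho_1}+\int\frac{J_-^2}{d\rho_2}\le c\Bigl(1-\frac1d\Bigr)\int J_-.\tag{3.4}
$$

**Step 3: conclusion.** If $d\le1$, then (3.4) forces $J\ge0$. By (3.2), $\int\rho_2q'/q\ge-cm/(2d)$. Since $d_0\le d$, we get $\int h\rho_2\ge cm/2>0$.

Now let $d>1$. If $J_-\not\equiv0$, the Cauchy–Schwarz inequality and (3.4) give
$$
\Bigl(\int J_-\Bigr)^2\le m\int\frac{J_-^2}{\rho_2}<c(d-1)m\int J_-.
$$
Thus $\int J>-c(d-1)m$. This also holds trivially if $J_-\equiv0$. By (3.2), $\int\rho_2q'/q>-cm/2$. Since $0\le d_0\le2$, we conclude that $\int h\rho_2>0$. ∎

## 4. Proof of Theorem B

Let $X$ be the space of $\chi\in C^2(\mathbb R)^2$ for which $\chi_i'$, $\chi_i''$ and $\chi_1-\chi_2$ are bounded. By Lemma 2.2, $L$ maps $X$ into $C_b(\mathbb R)^2$. Vector inequalities are componentwise, and $\mathbf 1=(1,1)$.

In Lemmas 4.1 and 4.2, the front has speed $c=c^*>c_0$.

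**Lemma 4.1.** *There are $\Phi\in X$ and $\delta_0>0$ such that $\Phi+|z|\mathbf 1$ is bounded and $L\Phi\ge\delta_0\mathbf 1$ for large $|z|$.*

*Proof.* Take $\Phi$ smooth, equal to $(-z,-z-M)$ for $z\ge1$ and to $(z,z+M)$ for $z\le-1$, with $M$ large.

*The end $z\to+\infty$.* By (2.1), $p=cU-\int_z^\infty U(1-U-aV)$. So (F2) gives $\sigma\to c-(1-a)/\lambda_+=\lambda_+$. Therefore
$$
K_1=\frac{aq}\sigma\to0,\qquad B_1=-c+\frac{2(1-U-aV)}\sigma\to c-2\lambda_+<0.
$$
Hence $L_1\Phi=-B_1-MK_1$ has a positive limit. Next,
$$
B_2=-c+\frac{2rV(bU+V-1)}q\le-c+\frac{2K_2}\sigma.
$$
If $M>2/\lambda_+$, then $L_2\Phi=-B_2+MK_2\ge c$ for large $z$.

*The end $z\to-\infty$.* We have $d\tau'+d\tau^2+c\tau=r(bU+V-1)\to r(b-1)>0$. Any limit of translates of $\tau$ is a bounded nonnegative entire solution of the limiting equation. It is therefore the constant $\tau_0>0$ with $d\tau_0^2+c\tau_0=r(b-1)$. Thus $\tau\to\tau_0$, and
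$$
K_2=\frac{rbp}\tau\to0,\qquad B_2\to c+2d\tau_0.
$$
So $L_2\Phi=B_2-MK_2$ has a positive limit.

Since $(e^{cz}p)'\le e^{cz}(1-U)$ and $1-U$ is increasing, $p\le(1-U)/c$. Hence
$$
B_1=-c+\frac{2U(1-U)}p-\frac{2K_1}\tau\ge c(2U-1)-\frac{2K_1}\tau.
$$
If $M>2/\tau_0$, then $L_1\Phi=B_1+MK_1\ge c/2$ near $-\infty$. ∎

**Lemma 4.2.** *If $0\le d_0\le\min\{d,2\}$, there are $\chi\in X$ and $\delta>0$ such that*
$$
L_1\chi\ge2\delta,\qquad L_2\chi+h\ge2\delta\qquad\text{on }\mathbb R.
$$

*Proof.* Suppose not. Then the affine subspace $LX+(0,h)$ of $C_b(\mathbb R)^2$ misses the open convex cone of pairs with positive infima. By the Hahn–Banach theorem, there is a nonzero positive bounded functional $\ell$ with
$$
\ell(L\chi)=0\quad(\chi\in X),\qquad \ell(0,h)\le0.\tag{4.1}
$$

We first show that $\ell$ has no mass at infinity. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\zeta_n(z)=\zeta(|z|-n)$. The numbers $e_n=\ell(\zeta_n\mathbf 1)$ decrease to a limit $e\ge0$.

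The function $\Phi_n=\zeta_n(\Phi+n\mathbf 1)$ belongs to $X$. On $\{n\le|z|\le n+1\}$ it is bounded in $C^2$, uniformly in $n$. So for large $n$,
$$
L\Phi_n\ge\delta_0\zeta_{n+1}\mathbf 1-C(\zeta_{n-1}-\zeta_{n+1})\mathbf 1.
$$
Applying $\ell$ gives $\delta_0e_{n+1}\le C(e_{n-1}-e_{n+1})$. Hence $e=0$.

By the Riesz representation theorem, $\ell$ is therefore integration against two finite nonnegative measures $\rho_1,\rho_2$, not both zero. By (4.1) they solve (3.1) in distributions, so they are smooth functions.

Suppose one of them vanishes at a point. There its first derivative is zero and its second derivative is nonnegative. Then (3.1) forces the other function, and hence its derivative, to vanish at the same point. Uniqueness for linear ODEs gives $\rho_1=\rho_2\equiv0$, which is false.

So both are positive. Proposition 3.1 gives $\ell(0,h)>0$, contradicting (4.1). ∎

Now let $d=d_0+kr$ as in Theorem B, so that $d_0\le\min\{d,2\}$. Write $\tilde N_1,\tilde N_2$ for the operators with speed $\tilde c$ and parameters
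$$
\tilde r=\frac r{1+\varepsilon},\qquad \tilde d=d_0+k\tilde r.
$$
For any pair $(U,V)$,
$$
(1+\varepsilon)\tilde N_2=(d+\varepsilon d_0)V''+(1+\varepsilon)\tilde cV'+rV(1-V-bU).\tag{4.2}
$$

**Lemma 4.3.** *$\Gamma$ is continuous. If $\Gamma(r)>c_0$, then $\Gamma(\tilde r)<\Gamma(r)$ for all $\tilde r<r$ sufficiently close to $r$.*

*Proof.* Let $(U,V)$ be a front of speed $c=\Gamma(r)$. For this pair,
$$
\tilde N_1=-(\tilde c-c)p,\qquad (1+\varepsilon)\tilde N_2=\varepsilon d_0q'+\bigl((1+\varepsilon)\tilde c-c\bigr)q.
$$
Lemmas 2.1 and 2.2 give $\Gamma(\tilde r)\le\Gamma(r)+C|\varepsilon|$ for $|\varepsilon|\le\frac12$, with $C$ locally uniform in $r$. So $\Gamma$ is locally Lipschitz.

Now suppose $c>c_0$, and take $\chi,\delta$ from Lemma 4.2. For small $\varepsilon>0$, define increasing $C^2$ diffeomorphisms $y_1,y_2$ of $\mathbb R$ by
$$
y_i(z)-\varepsilon\chi_i(y_i(z))=z.
$$
Uniformly in $z$, and for $i=1,2$,
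$$
y_i'=1+\varepsilon\chi_i'(y_i)+O(\varepsilon^2),\qquad y_i''=\varepsilon\chi_i''(y_i)+O(\varepsilon^2),
$$
$$
y_2-y_1=\varepsilon(\chi_2-\chi_1)(y_i)+O(\varepsilon^2).
$$
Since $p'/p$ and $q'/q$ are bounded,
$$
\begin{aligned}
V(y_2)-V(y_1)&=q(y_1)\bigl[\varepsilon(\chi_2-\chi_1)(y_1)+O(\varepsilon^2)\bigr],\\
U(y_2)-U(y_1)&=p(y_2)\bigl[\varepsilon(\chi_1-\chi_2)(y_2)+O(\varepsilon^2)\bigr].
\end{aligned}
$$

Evaluate $\tilde N_1,\tilde N_2$ on the pair $(U\circ y_1,V\circ y_2)$ with $\tilde c=c-\varepsilon\delta$. We use (2.1), (4.2) and the boundedness of $B_i,K_i$. With $p$, $U$ and $L_1\chi$ evaluated at $y_1$,
$$
\begin{aligned}
\tilde N_1&=-p'\bigl((y_1')^2-1\bigr)-p\,y_1''-p\,(\tilde cy_1'-c)-aU\,[V(y_2)-V(y_1)]\\
&=-\varepsilon p\,\bigl[L_1\chi-\delta+O(\varepsilon)\bigr].
\end{aligned}
$$
With $q$, $V$, $h$ and $L_2\chi$ evaluated at $y_2$,
$$
\begin{aligned}
(1+\varepsilon)\tilde N_2&=(d+\varepsilon d_0)\bigl(q'(y_2')^2+qy_2''\bigr)+(1+\varepsilon)\tilde c\,q\,y_2'-dq'-cq\\
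&\qquad+rbV\,[U(y_2)-U(y_1)]\\
&=\varepsilon q\,\bigl[L_2\chi+h-\delta+O(\varepsilon)\bigr].
\end{aligned}
$$
The errors are uniform on $\mathbb R$. So $\tilde N_1\le0\le\tilde N_2$ for small $\varepsilon$, and Lemma 2.1 gives $\Gamma(\tilde r)\le c-\varepsilon\delta$. ∎

**Lemma 4.4.** *For every $d>0$, selection is linear if $\displaystyle r\le\frac{(1-a)^2}{2b\max\{2,d\}^3}$.*

*Proof.* Let $\mu=\lambda/\max\{2,d\}$, so the hypothesis reads $rb\le\lambda\mu^3/2$. Take $c=2\lambda$ and
$$
U=\begin{cases}1,&z\le0,\\ e^{-\lambda z}(2-e^{-\mu z}),&z\ge0,\end{cases}
\qquad V=1-W,\qquad W=\min\{1,\tfrac12\mu^2e^{-\mu z}\}.
$$
Since $2-e^{-\mu z}\le e^{\mu z}$ and $2\mu\le\lambda$, we have $U\le\min\{1,e^{-\mu z}\}$.

For $z<0$, $N_1=-aV\le0$. For $z>0$,
$$
N_1=-\mu^2e^{-(\lambda+\mu)z}+U(aW-U)\le0.
$$
Where $V>0$,
$$
N_2\ge(2\lambda\mu-d\mu^2)W-rbU\ge(\tfrac12\lambda\mu^3-rb)e^{-\mu z}\ge0.
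$$
In the interior of $\{V=0\}$, $N_2=0$. The corner of $U$ is concave and that of $V$ is convex, so Lemma 2.1 applies. ∎

*Proof of Theorem B.* We claim that $r_1<r_2$ and $\Gamma(r_1)>c_0$ imply $\Gamma(r_2)>\Gamma(r_1)$.

If not, continuity provides $r_3\in(r_1,r_2]$ with $\Gamma(r_3)\le\Gamma(r_1)$ and $\Gamma>c_0$ on $[r_1,r_3]$. The minimum of $\Gamma$ on $[r_1,r_3]$ is then attained at some point of $(r_1,r_3]$. This contradicts Lemma 4.3.

The theorem follows with $r_c=\inf\{r:\Gamma(r)>c_0\}$, which is positive by Lemma 4.4. ∎

## 5. Proofs of Theorems C and A

### The scalar threshold

For $\beta>b>1$ we have $0\le F_\beta-F_b\le a(\beta-b)u^2$. The difference vanishes for $u\ge1/b$. On $(0,1/b]$ we have $F_b/u\ge\min\{1-a,1-1/b\}$. Hence
$$
F_b\le F_\beta\le\bigl(1+C(\beta-b)\bigr)F_b,
$$
with $C$ locally uniform in $b$. By (F3), $c_\infty$ is continuous, nondecreasing and at least $c_0$. Therefore
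$$
c_\infty(b)=c_0\iff b\le b_\infty(a).\tag{5.1}
$$

For the lower bound in (1.3), let $b=(9-a)/(8a)$, so that $ab-1=\lambda^2/8$. On $[0,1]$,
$$
F_b(u)\le\lambda^2u(1+u/8)\le G(u):=\lambda^2u(1-u/4)(1+u/2).
$$
A solution of $U'=-\lambda U(1-U/4)$ with values in $(0,4)$ satisfies $U''+c_0U'+G(U)=0$. So $\min\{1,U\}$ is a supersolution for $F_b$, and $c_\infty(b)=c_0$.

For the upper bound, suppose $ab>2$ and let $U$ be a scalar front of speed $c_0$. Integrating its equation over $(z,\infty)$ gives $-U'\le c_0U$. So the interval $I=\{1/b\le U\le a/2\}$ has length at least $c_0^{-1}\log(ab/2)$.

On $I$, the positive function $w=e^{\lambda z}U$ solves $w''+(a-U)w=0$, with $a-U\ge a/2$. Sturm comparison gives $|I|\le\pi\sqrt{2/a}$. This proves (1.3).

### Proof of Theorem C

**Upper bound.** We show that for each $\beta>b$,
$$
c^*\le c_\infty(\beta)\quad\text{for all large }r.\tag{5.2}
$$
Let $U$ be a scalar front for $F_\beta$ with speed $c=c_\infty(\beta)$. As above $-U'\le cU$, so $|U'|+|U''|\le CU$. Choose $b'\in(b,\beta)$ and put
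$$
\nu=\beta/b'>1,\qquad s=1-b'U,\qquad V=(s_+)^\nu\in W^{2,1}_{\rm loc}.
$$
Bernoulli's inequality gives $V\ge(1-\beta U)_+$, so $N_1\le0$.

Where $s<0$, $N_2=0$. Where $s>0$, we have $1-V-bU\ge(b'-b)U$, and so
$$
N_2\ge s^{\nu-2}\bigl[d\nu(\nu-1)(s')^2-CUs+r(b'-b)Us^2\bigr].
$$
Since $s'>0$ at the zero of $s$, the bracket is positive on $\{0<s\le s_0\}$ for some $s_0>0$ independent of $r$. On $\{s\ge s_0\}$ it is nonnegative once $r(b'-b)s_0\ge C$. Lemma 2.1 gives (5.2).

**Lower bound.** Let $r_n\to\infty$, and let $(U_n,V_n)$ be minimal fronts with $U_n(0)=\frac12$ and speeds $c_n\to c$. Along a subsequence, $U_n\to U$ in $C^1_{\rm loc}$ by interior estimates, and $V_n\to V$ pointwise by Helly's theorem. Divide the second equation by $r_n$ and pass to the limit in distributions. This gives $V(1-V-bU)=0$ almost everywhere.

Suppose $bU(z_0)<1$ and $V(z_0)=0$. Since $V_n$ is increasing, there is $\delta>0$ such that $1-V_n-bU_n\ge\delta$ on $(z_0-\delta,z_0)$ for large $n$. As $r_n\to\infty$, Sturm comparison forces $V_n$ to vanish in this interval, which is impossible.

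Hence $V=(1-bU)_+$ almost everywhere, and $U''+cU'+F_b(U)=0$. The function $U$ is nonincreasing with $U(0)=\frac12$, and its limits are zeros of $F_b$. So it connects $1$ to $0$, and $c\ge c_\infty(b)$.

**Conclusion.** The two bounds and the continuity of $c_\infty$ give $c^*\to c_\infty(b)$. If $b>b_\infty$, this limit exceeds $c_0$. If $b<b_\infty$, then (5.2) with $\beta=b_\infty$ gives $c^*=c_0$ for large $r$. ∎

### Proof of Theorem A

Apply Theorem B with $k=0$ and $d_0=d$. The speed is nondecreasing in $r$, and by Theorem C its limit is $c_\infty(b)$. So $r_c=\infty$ exactly when $c_\infty(b)=c_0$. Now use (5.1). ∎

## 6. Proof of Theorem D

We need a criterion for nonlinear selection, of the type used in [2].

**Lemma 6.1.** *Let $(U,V)$ be smooth, satisfy (1.2), and satisfy $N_1\ge0\ge N_2$ with a speed $c_1>c_0$. Put $W=1-V$. If $-U'/U$ and $-W'/W$ tend to a limit $\lambda_1>\lambda$ at $+\infty$, then $c^*>c_0$.*

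*Proof.* Fix $c_2\in(c_0,c_1)$ and $\omega\in(0,1)$. For the pair $(\omega U,1-\omega W)$ with speed $c_2$,
$$
\begin{aligned}
N_1/\omega&\ge(c_1-c_2)|U'|+(1-\omega)U(U-aW),\\
-N_2/\omega&\ge(c_1-c_2)|W'|+(1-\omega)rW(bU-W).
\end{aligned}
$$
Near $-\infty$ the last terms are positive, because $a<1<b$. On the remaining half-line, $|U'|/U$ and $|W'|/W$ have positive lower bounds. So for $\omega$ close to $1$, this pair is a subsolution of speed $c_2$.

Suppose there is a front $(\hat U,\hat V)$ of speed $c_0$. Its function $\sigma$ is bounded and satisfies $\sigma'=(\sigma-\lambda)^2+o(1)$ at $+\infty$. The only bounded entire solution of the limiting equation is the constant $\lambda$, so $\sigma\to\lambda$.

Since $K_2$ is bounded, $-\hat U'\le C\hat V'$ for $z\ge0$. Thus $\hat U\le C(1-\hat V)$ there. So $\hat U$ and $1-\hat V$ both decay at a slower exponential rate than $U$ and $W$, and both tend to $1>\omega$ at $-\infty$.

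After translating the front to the right, we therefore have $\omega U\le\hat U$ and $\omega W\le1-\hat V$ on $\mathbb R$. Comparison gives $\omega U(x-c_2t)\le\hat U(x-c_0t)$. Taking $x=c_2t$ and $t\to\infty$ yields a contradiction. ∎

*Proof of Theorem D.* Put
$$
\theta=\frac2d,\qquad \alpha=\frac2{3+\theta},\qquad a=1-\varepsilon,\qquad b=1+(1+\theta)\varepsilon.
$$
Then $c_0=2\sqrt\varepsilon$, and $ab>1$ for small $\varepsilon$. For $\eta$ near $0$ and $\Lambda\ge1$ near $1$, set
$$
r=\frac d{1+\eta},\qquad \gamma=\Lambda+\frac1\Lambda,\qquad c=\gamma\sqrt\varepsilon.
$$

**Step 1: a trial pair.** Define the polynomials
$$
S(u)=\Lambda-\alpha\eta u,\qquad P(u)=u(1-u)S(u),\qquad f(u)=\frac{\gamma P-PP'}u.
$$
Then $S>0$ on $[0,1]$, $f(0)=1$ and $f(1)=0$. Let
$$
H(u)=\frac{1-u-\varepsilon f(u)}{1-\varepsilon}.
$$
We have $H(0)=1$ and $H(1)=0$, and $H'<0$ on $[0,1]$ for small $\varepsilon$.

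Let $U$ solve $U'=-\sqrt\varepsilon P(U)$ with $U(0)=\frac12$, and put $V=H(U)$. This pair satisfies (1.2). Both $-U'/U$ and $V'/(1-V)$ tend to $\Lambda\sqrt\varepsilon$ at $+\infty$.

Since $1-U-aV=\varepsilon f(U)$, we have $N_1=0$ exactly. With $u=U(z)$,
$$
\frac{N_2}\varepsilon=d(H''P^2+H'PP')-\gamma H'P-rH\Bigl[\frac{1-u-f}{1-\varepsilon}+(1+\theta)u\Bigr].
$$
The right side is a polynomial in $u$ divisible by $u(1-u)$, with coefficients smooth in $\varepsilon$. Evaluating it at $\varepsilon=0$ gives
$$
N_2=-\varepsilon r\,u(1-u)\bigl[Q(u)+O(\varepsilon)\bigr]\tag{6.1}
$$
uniformly on $[0,1]$, where
$$
uQ(u)=(1+\eta u)SP'-\gamma\Bigl(1-u+\frac{1+\eta}du\Bigr)S+1+\theta u.\tag{6.2}
$$
The right side of (6.2) vanishes at $u=0$. So $Q$ is a polynomial whose coefficients are smooth in $(\eta,\Lambda)$.

**Step 2: the sign of $Q$.** Take $\Lambda=1$, so $\gamma=2$. At $\eta=0$, the right side of (6.2) is
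$$
(1-2u)-2(1-u)-\theta u+1+\theta u=0.
$$
Moreover,
$$
SP'=(1-2u)(1-2\alpha\eta u)-\alpha\eta u(1-u)+O(\eta^2).
$$
Substituting in (6.2), we find
$$
Q(u)=\eta\bigl[1-\theta-\alpha+\bigl((3+\theta)\alpha-2\bigr)u\bigr]+O(\eta^2)
=\eta\,\frac{d^2-4d-4}{d(3d+2)}+O(\eta^2).
$$
The coefficient of $\eta$ is positive precisely when $d>2+2\sqrt2$. Fix a small $\eta_0>0$ such that, on $[0,1]$, $Q>0$ for $\eta=\eta_0$ and $Q<0$ for $\eta=-\eta_0$. Set
$$
r_1=\frac d{1+\eta_0},\qquad r_2=\frac d{1-\eta_0}.
$$

**Step 3: conclusion.** At $r_2$, keep $\Lambda=1$, so that $c=c_0$. For small $\varepsilon$, (6.1) gives $N_2>0$. Lemma 2.1 gives $c^*=c_0$.

At $r_1$, fix $\Lambda>1$ so close to $1$ that $Q$ remains positive on $[0,1]$. For small $\varepsilon$, we then have $N_2<0$, $c>c_0$ and $\Lambda\sqrt\varepsilon>\lambda$. Lemma 6.1 gives $c^*>c_0$.

Selection is linear for small $r$ by Lemma 4.4. ∎

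## References

1. A. Alhasanat, C. Ou, On a conjecture raised by Yuzo Hosono, *J. Dynam. Differential Equations* 31 (2019).
2. A. Alhasanat, C. Ou, Minimal-speed selection of traveling waves to the Lotka–Volterra competition model, *J. Differential Equations* 266 (2019).
3. A. Alhasanat, C. Ou, On the conjecture for the pushed wavefront to the diffusive Lotka–Volterra competition model, *J. Math. Biol.* 80 (2020).
4. M. Avery, M. Holzer, A. Scheel, Pushed-to-pulled front transitions: continuation, speed scalings, and hidden monotonicity, arXiv:2206.09989.
5. B. H. Gilding, R. Kersner, *Travelling Waves in Nonlinear Diffusion-Convection Reaction*, Birkhäuser, 2004.
6. K. P. Hadeler, F. Rothe, Travelling fronts in nonlinear diffusion equations, *J. Math. Biol.* 2 (1975).
7. M. Holzer, A. Scheel, A slow pushed front in a Lotka–Volterra competition model, *Nonlinearity* 25 (2012).
8. Y. Hosono, The minimal speed of traveling fronts for a diffusive Lotka–Volterra competition model, *Bull. Math. Biol.* 60 (1998).
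9. W. Huang, Problem on minimum wave speed for a Lotka–Volterra reaction–diffusion competition model, *J. Dynam. Differential Equations* 22 (2010).
10. W. Huang, M. Han, Non-linear determinacy of minimum wave speed for a Lotka–Volterra competition model, *J. Differential Equations* 251 (2011).
11. Y. Kan-on, Parameter dependence of propagation speed of travelling waves for competition-diffusion equations, *SIAM J. Math. Anal.* 26 (1995).
12. Y. Kan-on, Fisher wave fronts for the Lotka–Volterra competition model with diffusion, *Nonlinear Anal.* 28 (1997).
13. C. Kenne, Monotonicity of the propagation speed with respect to the diffusion in a Lotka–Volterra competition-diffusion system, arXiv:2608.27431.
14. M. A. Lewis, B. Li, H. F. Weinberger, Spreading speed and linear determinacy for two-species competition models, *J. Math. Biol.* 45 (2002).
15. B. Li, H. F. Weinberger, M. A. Lewis, Spreading speeds as slowest wave speeds for cooperative systems, *Math. Biosci.* 196 (2005).
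16. S. Ma, D. Xiao, M. Zhou, Propagation direction of bistable traveling fronts in the Lotka–Volterra competition–diffusion system, arXiv:2608.20795.
17. S. Ma, D. Xiao, M. Zhou, Sharp thresholds for linear determinacy and zero wave speed in Lotka–Volterra competition–diffusion systems, arXiv:2610.16748.
18. C.-H. Wu, D. Xiao, M. Zhou, Complete classification of traveling waves and resolution of linear conjecture in monostable systems, arXiv:2409.12463.
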